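# McAfee's Rate for Double Auctions with Many Kinds of Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a prior-free, truthful, individually rational and strongly budget-balanced double auction for $G$ kinds of goods, in which every buyer and every seller may trade up to $M$ units of every good. For gross-substitute valuations it obtains a fraction $1-O(G^2M\log^2(2M)/k_{\min})$ of the optimal gain from trade, where $k_{\min}$ is the smallest optimal trade volume of a good. This is optimal up to the factor $G^2\log^2(2M)$ in the loss. The previous guarantee converged at a square-root rate, was exponential in $G$, and required single-good sellers together with comparable volumes or bounded gains. We also obtain the rate $1/k_{\min}$ for submodular valuations, and show that no positive guarantee is possible with complements.

## 1. Introduction

### 1.1 Model

There are $G$ kinds of goods and $n$ traders. Trader $i$ has a public role and a public capacity $E_i\in\{0,\dots,M\}^G$. His set of net trades is $X_i=\{x\in\mathbb Z^G:0\le x\le E_i\}$ if he is a buyer, and $X_i=\{x\in\mathbb Z^G:-E_i\le x\le 0\}$ if he is a seller. He has a private valuation $v_i:X_i\to\mathbb R$ with $v_i(0)=0$, and his utility is value minus payment. A seller who values his holdings by $w$ has $v_i(x)=w(E_i+x)-w(E_i)$.

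A trade $(x_i)$ is *feasible* if $\sum_i x_i=0$. Its *gain from trade* (GFT) is $\sum_i v_i(x_i)$. Fix an optimal trade $x^o$, with gain $\mathrm{OPT}$. Let $k_g$ be the number of units of good $g$ bought in $x^o$, and let $k_{\min}$ and $k_{\max}$ be the smallest and largest $k_g$.

A randomized mechanism is *admissible* if, for every outcome of its random choices:

- the trade is feasible;
- truthful reporting is a dominant strategy and gives nonnegative utility;
- the payments sum to zero (strong budget balance).

Its *ratio* on a profile is $\mathbb E[\mathrm{GFT}]/\mathrm{OPT}$. Our mechanisms are prior-free: they know nothing about the valuations beyond their class.

### 1.2 Previous results

Exact efficiency is impossible [13]. For one good and single-unit traders, McAfee's trade reduction has ratio $1-1/k$ with no deficit [11]. For one good and multi-unit traders with decreasing marginal values, MUDA has ratio $1-O(M\sqrt{\ln k/k})$ [15].

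For several goods, Segal-Halevi, Hassidim and Aumann [16] introduced MIDA. It is admissible when valuations are gross substitutes (GS) and each seller sells a single kind of good. Their main theorem gives the ratio

$$1-18M^{2G+2}\,c\,\frac{\ln(10Gk_{\max})}{\sqrt{k_{\max}}}-o(1/k_{\max}),\qquad c=k_{\max}/k_{\min}. \tag{1}$$

If every deal gains between $1$ and $h$, then $c$ can be replaced by $Gh$. Without such assumptions, MIDA's ratio can stay at about $63/64$ or less while $k_{\min}\to\infty$. The authors list three limitations for future work: the restriction to GS (rather than, say, submodular) valuations, the restriction to single-good sellers, and the need to bound $c$ or $h$.

To our knowledge these remain the best prior-free worst-case guarantees for such traders. The clock auction of Loertscher and Mezzetti [10] is asymptotically efficient for one good under statistical assumptions. Bergemann et al. [1] obtain half of the optimal expected GFT in multidimensional additive markets, using priors and Bayesian incentives.

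### 1.3 New results

The classes GS $\subset$ submodular $\subset$ XOS are defined in Section 2. Put $J=\lfloor\log_2M\rfloor+1$ and

$$K=\begin{cases}12GM&\text{for GS valuations,}\\ M\,(2(G+1)M+1)^G&\text{for XOS valuations,}\end{cases}\qquad B=GJ(K+M\ln J).$$

In both cases $K\ge5GM$ and $B\ge GK$. For GS valuations, $B=O(G^2M\log^2(2M))$.

**Theorem 1.** For each of the two classes there is an admissible mechanism whose ratio is at least
$$1-\frac{350\,B}{k_{\min}}.$$

This removes all three limitations of [16]. It also improves the rate from $\ln k/\sqrt k$ to $1/k$ and, for GS valuations, makes the dependence on $G$ polynomial. For $G=1$ it improves on MUDA. For $G=M=2$ and $c=1$, the bound (1) becomes positive at $k\approx7.5\cdot10^8$. Our GS bound is positive from $k_{\min}=70{,}000$ for every $c$, and exceeds $0.9999$ at $7.5\cdot10^8$.

The rate is optimal, and some restriction on complements is necessary.

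**Theorem 2.** Consider any mechanism that makes feasible trades and is truthful, individually rational and deficit-free, even if only in expectation.

(a) For all $G,M$ and every positive multiple $k$ of $M$, some additive profile with all $k_g=k$ has ratio at most $1-M/(12k)$.

(b) If all monotone valuations are allowed, then already for $G=1$, $M=2$ and any odd $k\ge3$, the infimum of the ratio over profiles with optimal volume $k$ is $0$.

We also improve the $h$-version of (1), which applies even when some goods are rarely traded.

**Theorem 3.** For each of the two classes there is an admissible mechanism whose ratio is at least $1-100\,GBh/\sqrt{k_{\max}}$ whenever deals gain between $1$ and $h$ (see Section 6). The mechanism does not know $h$.

Two differences from MIDA should be noted. First, our mechanisms use the bound $M$. Second, they use personal prices and hand the resulting surplus to a random trader, a standard device discussed in [2, 15]. So they are not claimed to satisfy the stricter "direct-trade" budget balance of [2]. If the auctioneer keeps the surplus instead, as in McAfee's mechanism, there is no deficit and the trade is unchanged.

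### 1.4 Approach

Each trader faces prices computed from everyone else's reports. This idea is old, as is its drawback that the market need not clear; compare [3, 9]. We prove that the imbalance is bounded independently of the size of the market.

A *reserve* of boundedly many traders absorbs the imbalance. We recruit it by a sequential form of trade reduction on a tiny random sample. The reserve's price may be far from equilibrium. To avoid a deficit, we add *phantom traders* at that price to the equilibrium computation. They force the imbalance to have the profitable sign.

## 2. Valuations

We use gross substitutes as in [16], with each unit priced as a separate item. Extend each bundle by a coordinate $x_0=-\sum_{g=1}^Gx_g$. Then GS is equivalent to the following exchange property, known as M$^\natural$-concavity [5, 12].

**(EX)** If $x,y\in X_i$ and $x_a>y_a$ for some $a\in\{0,\dots,G\}$, then there is $b\in\{0,\dots,G\}$ with $x_b<y_b$ and
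$$v(x)+v(y)\le v(x-e_a+e_b)+v(y+e_a-e_b).$$

This property is preserved by translating the domain, restricting it to a box, and adding a linear function. Coordinate $0$ is used again only in Step 2 of the proof of Lemma 4.

A valuation is *submodular* if $v(x+e_g+e_{g'})+v(x)\le v(x+e_g)+v(x+e_{g'})$ whenever these bundles are in its domain, including when $g=g'$. Applying (EX) to $x+e_g+e_{g'}$ and $x$ shows that GS implies submodularity, as is well known [6].

A valuation is *XOS* if every $x\in X_i$ has a *supporting vector* $\alpha\in\mathbb R^G$: that is, $v(x)=\alpha\cdot x$, and $v(y)\ge\alpha\cdot y$ for all integer $y$ coordinatewise between $0$ and $x$. For a seller this is a condition on the net-trade valuation $v_i$.

Submodular buyers and sellers are XOS. To see this, trade the units of $x$ one at a time, and let $\alpha_gx_g$ be the sum of the marginal values of the units of $g$. Submodularity is invariant under $x\mapsto-x$, so in either role a set of these units is worth at least the sum of their marginal values. Represent $y$ by the units of each good with the largest marginal values.

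## 3. Personal prices nearly clear the market

Fix a set $N$ of traders and a vector $r\in\mathbb R^G$. For each good $g$, add $K$ phantom buyers with trade set $\{0,e_g\}$ and $K$ phantom sellers with trade set $\{0,-e_g\}$. Each phantom has valuation $x\mapsto r\cdot x$. Call the enlarged set $N^+$.

For $p\in\mathbb R^G$, let $u_i(p)=\max_{x\in X_i}(v_i(x)-p\cdot x)\ge 0$, and let $D_i(p)$ be the set of maximizers. Put
$$Z(p)=\sum_{j\in N^+}\operatorname{conv}D_j(p),$$
and let $Z_{-i}(p)$ be the same sum without $i$. Since $\partial u_j(p)=-\operatorname{conv}D_j(p)$,

$$z\in Z(p)\iff p\text{ minimizes }q\mapsto\sum_{j\in N^+}u_j(q)+z\cdot q, \tag{2}$$

and similarly for $Z_{-i}$.

Let $Q=[-M,M]^G$. The phantoms contribute $K\|q-r\|_1$ to the function in (2), and $K>M$. So for $z\in Q$ minimizers exist and are uniformly bounded, also when a trader $i\in N$ is omitted. Hence the sets

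$$P=\{p:Z(p)\cap Q\ne\emptyset\},\qquad P_i=\{p:0\in Z_{-i}(p)+\operatorname{conv}X_i\}\quad(i\in N)$$

are nonempty and compact. Moreover $P_i\subseteq P$, because $X_i-\operatorname{conv}X_i\subseteq Q$. Define trader $i$'s *menu* by

$$\pi_i(x)=\max_{p\in P_i}p\cdot x.$$

The menu does not depend on $v_i$, and $\pi_i(0)=0$.

An *equilibrium* is a pair $(p^*,y)$ with $y_j\in\operatorname{conv}D_j(p^*)$ for all $j\in N^+$ and $\sum_jy_j=0$. One exists by (2). Every equilibrium price lies in every $P_i$, so

$$\pi_i(x)\ge p^*\cdot x. \tag{3}$$

**Lemma 4.** Suppose the valuations are GS and $K=12GM$, or they are arbitrary and $K=M(2(G+1)M+1)^G$. There are an equilibrium $(p^*,y)$ and bundles $x_i\in\arg\max_{x\in X_i}(v_i(x)-\pi_i(x))$, $i\in N$, with the following properties, where $\delta=\max_{p\in P}\|p-p^*\|_1$.

(a) $\sum_{i\in N}|x_{ig}-y_{ig}|\le K$ for every good $g$.

(b) $\sum_{i\in N}(v_i(x_i)-p^*\cdot x_i)\ge\sum_{i\in N}u_i(p^*)-GK\delta$.

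(c) At most $GK$ traders $i\in N$ have $x_i\notin D_i(p^*)$.

*Proof.* Let $L_j(p)=\operatorname{span}(D_j(p)-D_j(p))$. Call the market *generic* if, for every $p$, the subspaces $L_j(p)$, $j\in N^+$, are linearly independent. Then $\sum_j\dim L_j(p)\le G$.

Steps 1 and 2 prove the lemma for any equilibrium of a generic market. They use the phantoms' values only through the existence and compactness statements above, which survive a perturbation of all valuations. Step 3 removes genericity.

**Step 1: generic markets with arbitrary valuations.** Suppose $z\in Z(p)\cap Z(q)$. Write $z=\sum_j\mathbb E\xi_j$, where $\xi_j$ is a lottery on $D_j(p)$. By (2),
$$\sum_j\mathbb E[v_j(\xi_j)-q\cdot\xi_j]=\sum_ju_j(p)+(p-q)\cdot z=\sum_ju_j(q).$$
Therefore

$$\text{every }\xi_j\text{ is also supported on }D_j(q). \tag{4}$$

Let $A(p)=\prod_{j\in N^+}D_j(p)$ and $A=\bigcup_{p\in P}A(p)$. At any price at most $G$ traders have more than one demanded bundle, so $Z(p)$ has width at most $GM$ in each coordinate. Thus the sum of any allocation in $A$ is an integer point of $[-(G+1)M,(G+1)M]^G$. Two allocations in $A$ with the same sum lie in a common $A(q)$ by (4), and are then equal by genericity. Hence $|A|\le K/M$.

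Join two allocations in $A$ if they differ in exactly one trader's bundle. Each $A(p)$ is connected in this graph. By (4), $A(p)$ meets $A(q)$ whenever $Z(p)$ meets $Z(q)$. The finitely many distinct sets $Z(p)\cap Q$, $p\in P$, are closed and nonempty, and they cover the connected set $Q$. So the graph on $A$ is connected.

A spanning tree has fewer than $K/M$ edges. Hence all but fewer than $K/M$ traders are *constant*: they demand one and the same unique bundle throughout $P$.

For a constant trader $i\in N$ that bundle is $y_i$, and we set $x_i=y_i$. This is optimal under his menu. Indeed, if $p\in P_i$ attains $\pi_i(y_i)$, then for every $x$,
$$v_i(y_i)-\pi_i(y_i)=u_i(p)\ge v_i(x)-p\cdot x\ge v_i(x)-\pi_i(x).$$

Give each other trader any optimal bundle $x_i$. Then $|x_{ig}-y_{ig}|\le M$. For any $x^*\in D_i(p^*)$, (3) gives
$$v_i(x_i)-p^*\cdot x_i\ge v_i(x^*)-\pi_i(x^*)\ge u_i(p^*)-M\delta.$$
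This proves (a), (b) and (c).

**Step 2: generic markets with GS valuations.** Use coordinates $0,\dots,G$, and extend prices by $p_0=0$. Adding a constant to all $G+1$ prices does not change demand, so demand is defined for every $p\in\mathbb R^{G+1}$.

*Monotonicity.* We claim that

$$q\ge p,\ q_a=p_a\ \Longrightarrow\ \max_{D_j(p)}x_a\le\max_{D_j(q)}x_a\ \text{ and }\ \min_{D_j(p)}x_a\le\min_{D_j(q)}x_a. \tag{5}$$

Suppose $x\in D_j(p)$, $x'\in D_j(q)$ and $x_a>x'_a$. The exchange in (EX) does not decrease the total value, and it decreases $p\cdot x+q\cdot x'$ by $q_b-p_b\ge0$. Hence $x-e_a+e_b\in D_j(p)$ and $x'+e_a-e_b\in D_j(q)$. This is impossible if $x'_a$ is maximal or $x_a$ is minimal, which proves (5).

*Width at one price.* Put $Z_a^+(p)=\sum_{j\in N^+}\max_{D_j(p)}x_a$, and define $Z_a^-(p)$ with minima. If coordinate $a$ is nonconstant on $D_j(p)$, the exchange above with $q=p$ shows that $L_j(p)$ contains a vector $e_a-e_b$ with $b\ne a$. A maximal independent set of such vectors must involve every nonconstant coordinate. So at most $2\dim L_j(p)$ coordinates are nonconstant. Each coordinate $g\ge1$ has range at most $M$, and the range of coordinate $0$ is at most the sum of the other ranges. Therefore, at every price,

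$$\sum_{a=0}^G\big(Z_a^+(p)-Z_a^-(p)\big)\le4GM. \tag{6}$$

*Width over all of $P$.* Let $M_0=GM$ and $M_a=M$ for $a\ge1$. For $p\in P$ we have $Z_a^+(p)\ge-M_a$ and $Z_a^-(p)\le M_a$.

Fix a good $g$, and shift each $p\in P$ by a constant so that $p_g=0$. Let $\overline q$ and $\underline q$ be the coordinatewise maximum and minimum of the shifted vectors. For each $a\ne g$, some shifted vector $p\le\overline q$ has $p_a=\overline q_a$. So (5) gives $Z_a^+(\overline q)\ge-M_a$. Since the coordinates of a bundle sum to zero, (6) yields
$$Z_g^+(\overline q)\le-\sum_{a\ne g}Z_a^-(\overline q)\le4GM+\sum_{a\ne g}M_a\le6GM.$$
Symmetrically, $Z_g^-(\underline q)\ge-6GM$.

Now apply (5) with $a=g$. For all $p\in P$ and $x\in D_j(p)$, the number $x_g$ lies in the interval
$$I_{jg}=\Big[\min_{D_j(\underline q)}x_g,\ \max_{D_j(\overline q)}x_g\Big].$$
These intervals have integer endpoints, and for each $g$ their total length is at most $12GM=K$.

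*The menus are linear.* Return to prices in $\mathbb R^G$. The right derivative of $u_j$ in $p_g$ is $-\min_{D_j(p)}x_g$. By (5) it is nonincreasing in the other prices. So $F=\sum_{j\in N^+\setminus\{i\}}u_j$ is submodular on the lattice $\mathbb R^G$.

We now use Topkis's argument [17]. By (2), each $p\in P_i$ minimizes $F(q)-\xi\cdot q$ for some $\xi\in\operatorname{conv}X_i$. Let $\overline\xi$ be the top corner of this box, and let $\hat p$ be a minimizer for $\overline\xi$ with the largest coordinate sum. Then
$$F(p\vee\hat p)-F(\hat p)\le F(p)-F(p\wedge\hat p)\le\xi\cdot(p-\hat p)^+\le\overline\xi\cdot(p-\hat p)^+.$$
So $p\vee\hat p$ is also a minimizer for $\overline\xi$, and therefore $p\le\hat p$. Thus $P_i$ has a greatest element and, symmetrically, a least element. Let $p^i$ be the greatest element for a buyer and the least for a seller. Then $\pi_i(x)=p^i\cdot x$ on $X_i$.

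Choose $x_i\in D_i(p^i)$. Both $x_{ig}$ and $y_{ig}$ lie in $I_{ig}$, which gives (a). At most $GK$ traders have an interval of positive length, which gives (c). Finally,
$$v_i(x_i)-p^i\cdot x_i=u_i(p^i)\ge u_i(p^*)-(p^i-p^*)\cdot y_i.$$
Hence $v_i(x_i)-p^*\cdot x_i\ge u_i(p^*)-\delta\|x_i-y_i\|_1$. Summing and using (a) gives (b).

**Step 3: removing genericity.** (See [7] for related uses of perturbation.) Choose distinct positive integers $m(j,g)$ for $j\in N^+$ and $1\le g\le G$, and set
$$v_j^\varepsilon(x)=v_j(x)+\sum_g\varepsilon^{m(j,g)}x_g.$$
This preserves GS.

Consider nonempty sets $S_j\subseteq X_j$ whose spaces $\operatorname{span}(S_j-S_j)$ are dependent. Fix vectors $d_j=\sum_{x\in S_j}\lambda_{jx}x$, not all zero, with $\sum_x\lambda_{jx}=0$ for each $j$ and $\sum_jd_j=0$. If the $S_j$ are the perturbed demand sets at a price $p$, then
$$\sum_{j,x}\lambda_{jx}v_j^\varepsilon(x)=p\cdot\sum_jd_j=0.$$
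The left side is a nonconstant polynomial in $\varepsilon$. There are finitely many families $(S_j)$, so the perturbed market is generic for all but finitely many $\varepsilon$.

The minimization in (2) is the linear program
$$\min\Big\{\sum_jt_j+z\cdot q\ :\ t_j+q\cdot x\ge v_j(x)\text{ for all }j\text{ and }x\in X_j\Big\},$$
in which the valuations appear only on the right-hand side. We use the following sensitivity theorem [14, Theorem 10.5]. Suppose two linear programs with finite optima differ only in their right-hand sides $b,b'$. Then each optimal solution of one is within $C\|b-b'\|_\infty$ of an optimal solution of the other, where $C$ depends only on the constraint matrix.

It follows that the perturbed sets $P$ and $P_i$ converge to the unperturbed ones in Hausdorff distance as $\varepsilon\to0$. In particular, the menus converge.

Take generic values $\varepsilon\to0$ along which $(p^*,y)$ converges, while the bundles $x_i$ and the demand sets at $p^*$ stay constant. The unperturbed demand sets at the limit price contain these constant sets. So the limit is an equilibrium, each $x_i$ is optimal under $\pi_i$, and (a), (b), (c) pass to the limit. ∎

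**Lemma 5.** With the bundles of Lemma 4, the imbalance $z=\sum_{i\in N}x_i$ satisfies $\|z\|_\infty\le2K$ and $p^*\cdot z\ge r\cdot z$.

*Proof.* Let $Y_g=\sum_{i\in N}y_{ig}$. This is minus the phantoms' net demand, so $|Y_g|\le K$. By (a), $|z_g-Y_g|\le K$. If $p_g^*>r_g$, all phantom sellers of $g$ sell and no phantom buyer buys. Then $Y_g=K$, so $z_g\ge0$. Likewise $p_g^*<r_g$ implies $z_g\le0$. ∎

## 4. The mechanism

**Random choices.** Choose a uniformly random trader as *treasurer*, and ignore his report. Independently give each trader $i$ a uniform arrival time $t_i\in(0,1)$, a uniform good $g_i$, and a uniform *lot size* $\ell_i\in\{1,2,4,\dots,2^{J-1}\}$. We may assume the times are distinct.

A buyer's *quote* is $v_i(\ell_ie_{g_i})/\ell_i$. A seller's quote is $-v_i(-\ell_ie_{g_i})/\ell_i$. The treasurer has no quote, and neither does a trader whose lot exceeds his capacity.

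Call a nonempty set of traders *rich* if, after deleting any one member, every integer in $[0,2K]$ is the total lot size of some subset. Supersets of rich sets are rich.

**Phase 1: recruit the reserve.** For a time $t$ and a good $g$, list the quoting buyers with $t_i\le t$ and $g_i=g$ by decreasing quote, breaking ties by index. Take the shortest rich prefix. Its last member's quote is $\beta_g(t)$, and its other members are the *reserve buyers*. If no prefix is rich, put $\beta_g(t)=-\infty$.

Define $\sigma_g(t)$ and the *reserve sellers* in the same way, using increasing quotes and the default value $+\infty$.

Good $g$ is *ready* at time $t$ if $\beta_g(t)\ge\sigma_g(t)$. Note that $\beta_g(t)\ge b$ exactly when the listed buyers quoting at least $b$ form a rich set. So $\beta_g(t)$ is nondecreasing in $t$ and in each buyer's quote. The symmetric statements hold for sellers, and a ready good stays ready.

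Let $\tau$ be the first time at which all goods are ready, and use the reserves at that time. If there is no such time, put $\tau=1$ and make no trades or payments.

**Phase 2: run the main market.** Let $N$ be the set of traders with $t_i>\tau$, other than the treasurer. Put $r_g=\beta_g(\tau)$. Choose bundles as in Lemma 4, by a fixed rule depending only on $N$, $r$ and the reports of $N$. Each $i\in N$ trades $x_i$ and pays $\pi_i(x_i)$.

**Phase 3: clear.** Let $z=\sum_{i\in N}x_i$.

- If $z_g>0$, take the lexicographically first set (by index) of reserve sellers of $g$ with total lot size $z_g$. Buy their lots at $\sigma_g(\tau)$ per unit.
- If $z_g<0$, sell $-z_g$ units to reserve buyers in the same way, at $\beta_g(\tau)$ per unit.

Give the remaining money to the treasurer. Nobody else trades or pays.

**Lemma 6.** The mechanism is admissible. Whenever Phase 2 is reached,

$$\mathrm{GFT}\ge\sum_{i\in N}(v_i(x_i)-p^*\cdot x_i), \tag{7}$$

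and every term of this sum is nonnegative.

*Proof.* **Feasibility and budget.** Each reserve is a rich set with one member deleted, and $|z_g|\le2K$. So Phase 3 can be carried out, and it makes the trade feasible.

Since $\sigma_g(\tau)\le r_g=\beta_g(\tau)$, the net amount paid to the reserves is at most $r\cdot z$. By (3) and Lemma 5, Phase 2 collects at least $p^*\cdot z\ge r\cdot z$. So the treasurer receives a nonnegative amount.

Reserve buyers quote at least $r_g$, and reserve sellers quote at most $r_g$. Hence the total value of the trades in Phase 3 is at least $-r\cdot z\ge-p^*\cdot z$. This gives (7). Each term is at least $v_i(x_i)-\pi_i(x_i)\ge0$.

**Incentives.** The treasurer's report is irrelevant. Fix another trader $i$, the random choices, and the other reports. Let $\tau_{-i}$ be the stopping time with $i$'s quote omitted. The runs with and without his quote agree before time $t_i$.

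If $\tau_{-i}<t_i$, then $i\in N$, and his report affects none of $N$, $r$ and $\pi_i$. Truthful reporting gives him a best option from a fixed menu that includes not trading.

Otherwise $i\notin N$ whatever he reports, and he trades either his lot or nothing. Say he is a buyer assigned to good $g$; sellers are symmetric. If no report makes him a reserve buyer, there is nothing to prove. So suppose that quote $b$ does, with stopping time $\tau$. Write the shortest rich prefix as $R\cup\{j\}$, where $j$ is last and $i\in R$. Consider another quote $b'$.

- *Suppose $b'$ ranks $i$ before $j$.* At each time $t\le\tau$, the members of $R$ who have arrived form an initial block of the list. This block is not rich, because $R$ is not. Reordering it changes neither the shortest rich prefix, as a set, nor its last member. So the stopping time, the reserves, the prices and the entire outcome are unchanged.
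- *Suppose $b'$ ranks $i$ after $j$.* Then $b'\le b$, so the mechanism does not stop before $\tau$. From time $\tau$ on, the prefix ending with $i$ contains $R\cup\{j\}$ and is rich. So $i$ is not a reserve buyer.

Thus either $i$ never trades, or he buys his lot at a unit price equal to $j$'s quote exactly when he ranks before $j$. In both cases truthful reporting is optimal and gives nonnegative utility. ∎

## 5. Proof of Theorem 1

### 5.1 Deals

We split the optimal trade into single units, much as [16] does with virtual traders. Let $\alpha_i$ be a supporting vector of $x_i^o$. If buyer $i$ and seller $j$ both trade good $g$ in $x^o$, then $\alpha_{ig}\ge\alpha_{jg}$. Otherwise, cancelling one unit between them would increase the gain. So there is a number $\rho_g$ with $\alpha_{ig}\ge\rho_g\ge\alpha_{jg}$ for all such pairs.

Match the bought and sold units of $g$ into $k_g$ *deals* $(i,j,g)$, each with gain $\alpha_{ig}-\alpha_{jg}\ge0$. The gains of all deals sum to $\mathrm{OPT}$.

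Let $\mathcal S$ be any set of deals whose traders all lie in a set $T$. At price $p$, each trader could trade just his profitable units from $\mathcal S$. Hence

$$\sum_{i\in T}u_i(p)\ge\sum_{(i,j,g)\in\mathcal S}\big[(\alpha_{ig}-p_g)^++(p_g-\alpha_{jg})^+\big]\ge\sum_{(i,j,g)\in\mathcal S}\max\{\alpha_{ig}-\alpha_{jg},\,|p_g-\rho_g|\}. \tag{8}$$

### 5.2 Recruitment is fast

**Lemma 7.** Let only a fixed set of traders quote, and let $\Gamma$ be a set of goods. Suppose each $g\in\Gamma$ has at least $m>0$ deals between these traders. Then the first time at which all goods of $\Gamma$ are ready (taken as $1$ if there is none) has mean at most $32B/m$.

*Proof.* Fix $g\in\Gamma$. For $0\le\nu<J$, let $n_\nu$ be the number of permitted buyers with $x^o_{ig}\ge2^\nu$. If such a buyer is assigned good $g$ and lot size $2^\nu$, his quote is at least $\rho_g$.

The sequence $n_\nu$ is nonincreasing, and $\sum_\nu2^\nu n_\nu\ge m$. Since $\sum_\nu 2^\nu<2M$, the indices with $n_\nu<m/(4M)$ contribute at most $m/2$. The other indices form a segment $0,\dots,\nu^*$, and $\sum_{\nu\le\nu^*}2^\nu n_\nu\ge m/2$.

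Put $\theta=4GJM/m$, and consider a time $t=\lambda\theta<1$ with $\lambda\ge3K/M$. For $\nu\le\nu^*$, let $Y_\nu$ count those of the $n_\nu$ buyers who are assigned $(g,2^\nu)$ and arrive by time $t$. It is binomial with mean at least $\lambda$. The variable $Y=\sum_{\nu\le\nu^*}2^\nu Y_\nu/M$ is a sum of independent $[0,1]$-valued variables, one per buyer, and has mean at least $2\lambda$.

By Chernoff's bound, such a sum with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. So, except with probability $(J+1)e^{-\lambda/8}$, we have $Y_\nu\ge2$ for all $\nu\le\nu^*$, and $MY\ge3K\ge2K+M$.

In that case the counted buyers form a rich set. Indeed, after any one deletion, all sizes $1,2,\dots,2^{\nu^*}$ remain and the total size is at least $2K$. In increasing order, each lot is at most one more than the sum of the earlier lots. So every integer up to the total is a subset sum. Hence $\beta_g(t)\ge\rho_g$.

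The same argument gives $\sigma_g(t)\le\rho_g$. So some good of $\Gamma$ is not ready at time $\lambda\theta$ with probability at most $4GJe^{-\lambda/8}$. Integrating this tail bounds the mean by
$$\theta\,\big(3K/M+8\ln(4GJ)+8\big)\le\theta\,(7K/M+8\ln J)\le32B/m.$$
Here we used $8\ln(4G)+8\le20G\le4K/M$. ∎

### 5.3 Bounding the loss

Write $k=k_{\min}$. The GFT is always nonnegative by Lemma 6, so assume $k>350B$. Then $k>1750M$ and $k>8GK$.

A deal *survives* if both its traders are in $N$. Let $W$ be the total gain of the surviving deals.

*Most of the gain survives.* Omitting the treasurer and a given trader $i$ leaves at least $k-2M$ deals in each good. Lemma 7, applied conditionally on the treasurer, shows that $\mathbb E\tau$ and $\mathbb E\tau_{-i}$ are both at most $33B/k$.

The events $t_i\le\tau$ and $t_i\le\tau_{-i}$ coincide, and $t_i$ is independent of $\tau_{-i}$. Also $n\ge2k/M$. Therefore $\Pr[i\notin N]\le1/n+33B/k\le34B/k$, and

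$$\mathbb EW\ge(1-68B/k)\,\mathrm{OPT}. \tag{9}$$

*The main market is usually thick.* Let $\mathcal E$ be the event that $\tau\le1/8$ and every good has at least $k/2$ surviving deals. By Markov's inequality, $\Pr[\tau>1/8]\le264B/k$.

The variable $\sum_i|x^o_{ig}|\,\mathbf 1[t_i\le1/8]$ has mean $k_g/4$ and variance at most $Mk_g/4$. By Chebyshev's inequality it exceeds $3k_g/8$ with probability at most $16M/k_g$. The treasurer destroys at most $M\le k_g/8$ further deals in $g$. Hence

$$\Pr[\text{not }\mathcal E]\le264B/k+16GM/k\le268B/k. \tag{10}$$

*In a thick market, the prices in $P$ are close together.* Assume $\mathcal E$, and put $U=\sum_{i\in N}u_i$. By (8), for every price $p$,
$$U(p)\ge W\qquad\text{and}\qquad U(p)\ge\tfrac k2\|p-\rho\|_1.$$

Let $p\in P$. The phantoms' net demand lies in $[-K,K]^G$, so $U$ has a subgradient at $p$ of sup-norm at most $K+M\le2K$. Thus $U(p)\le U(p^*)+2K\|p-p^*\|_1$. It follows that
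$$\tfrac k2\|p-p^*\|_1\le U(p)+U(p^*)\le2U(p^*)+2K\|p-p^*\|_1.$$
Since $k\ge8K$, this gives $\delta\le8U(p^*)/k$. By (7) and Lemma 4(b), on $\mathcal E$ we have
$$\mathrm{GFT}\ge(1-8GK/k)\,U(p^*)\ge(1-8GK/k)\,W\ge W-(8B/k)\,\mathrm{OPT}.$$

Outside $\mathcal E$ we have $\mathrm{GFT}\ge0\ge W-\mathrm{OPT}$. Combining these bounds with (9) and (10),
$$\mathbb E[\mathrm{GFT}]\ge\big(1-(68+268+8)B/k\big)\,\mathrm{OPT}.$$
This proves Theorem 1. ∎

## 6. Proof of Theorem 3

The hypothesis is that $1\le\alpha_{ig}-\alpha_{jg}\le h$ whenever buyer $i$ and seller $j$ both trade $g$ in $x^o$. For submodular valuations the entries of $\alpha_i$ are averages of marginal values (Section 2). So the hypothesis follows from the assumption in [16] that a unit passed from a seller to a buyer has marginal gain in $[1,h]$.

**The mechanism.** First give every trader a preliminary, independent, uniform arrival time. Let $\eta$ be the first time at which the arrivals include a buyer $i$ and a seller $j$ with $v_i(e_g)+v_j(-e_g)>0$ for some good $g$ that both can trade. Put $\eta=1$ if this never happens. Discard everyone who arrives by time $\eta$.

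Run Section 4 on the remaining traders, if any, with fresh randomness and two changes:

- Stop at the fixed time $\tau=\sqrt\eta$.
- *Close* each good $g$ that is not ready at that time. It has no reserves, and in Phase 2 we set $r_g=0$ and $E_{ig}=0$ for all $i\in N$.

A trader cannot affect whether he is discarded, and a trader who is not discarded cannot affect $\eta$. The proof of Lemma 6 then applies with the stopping time fixed. So the mechanism is admissible and satisfies (7).

**The loss.** Write $k=k_{\max}$ and $\kappa=\sum_gk_g$, so that $k\le\kappa\le\mathrm{OPT}$. We may assume $\sqrt k\ge100GB$.

By (7) and (8), the GFT is at least the gain of those deals in open goods whose traders are both in $N$ and are not among the exceptions of Lemma 4(c). We bound the expected number of other deals.

1. *Exceptions and the treasurer.* They take part in at most $(GK+1)GM\le2GMB$ deals.

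2. *Discarded and sampled traders.* A good of volume $k$ has at least $k/M$ buyers and $k/M$ sellers in $x^o$, and any pair of them ends the preliminary stage. So $\mathbb E\eta\le2M/k$, even with one trader omitted. Each trader is therefore discarded, or arrives by $\tau$, with probability at most $2M/k+\sqrt{2M/k}\le3\sqrt{M/k}$. This loses at most $6\kappa\sqrt{M/k}$ deals in expectation.

3. *Closed goods.* Condition on the preliminary stage and the treasurer. If $m_g>0$ deals of $g$ remain, Lemma 7 and Markov's inequality show that $g$ is closed with probability at most $32B/(m_g\sqrt\eta)$. So closing goods loses at most $32GB\,\mathbb E[\eta^{-1/2}]$ further deals in expectation.

   By optimality of $x^o$, any pair that ends the preliminary stage includes one of the at most $2\kappa$ traders who trade in $x^o$. Hence $\Pr[\eta\le t]\le2\kappa t$, which gives $\mathbb E[\eta^{-1/2}]\le2\sqrt{2\kappa}\le3\sqrt\kappa$.

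Each lost deal is worth at most $h$. So the relative loss is at most
$$h\left(\frac{2GMB}{k}+6\sqrt{\frac Mk}+\frac{96GB}{\sqrt k}\right)\le\frac{100\,GBh}{\sqrt k},$$
using $M\le\sqrt k$ and $B\ge5M$. ∎

## 7. Proof of Theorem 2

Both parts use information rents, in the manner of [13]. Since there is no deficit, the traders' total expected utility is at most the expected GFT.

**(a)** Let $m=k/M$ and $L=GM$. Take $m$ buyers who value every unit at $1$ and $m$ sellers with zero costs, all with capacity $M$ in each good. The GFT is at most $mL$, so some trader has expected utility at most $L/2$.

If this trader is a buyer, lower his unit value to $1/4$. If he is a seller, raise his unit cost to $3/4$. Let $q$ be the expected number of units he trades in the new profile. The new type has nonnegative expected utility, so the old type could obtain at least $3q/4$ by imitating it. Hence $q\le2L/3$.

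In the new profile the optimum still trades every unit, and $\mathrm{OPT}=(m-1)L+L/4\le mL$. The mechanism obtains at most $(m-1)L+q/4\le\mathrm{OPT}-L/12$. Its ratio is at most $1-1/(12m)=1-M/(12k)$.

**(b)** Write $k=2m+1$. Fix an integer $d\ge2$ and put $\gamma=1/d$. For integers $0\le s<b\le d$, consider the following traders:

- $m$ buyers with $v(1)=0$ and $v(2)=2d+\gamma/m$;
- $m$ sellers with two units each, for whom selling one or both costs $2d$;
- a special buyer with $v(1)=v(2)=d+b$;
- a special seller with one unit, of cost $d+s$.

Let $q(b,s)$ be the probability that both special traders trade exactly one unit. In that event the GFT is at most $\gamma+b-s$.

Otherwise the GFT is at most $\gamma$. To see this, measure all gains at price $d$. Apart from the total of at most $\gamma$ for the ordinary buyers, only the special buyer can gain, and only by buying exactly one unit. If he does so and the special seller does not sell, parity forces an ordinary trader to trade exactly one unit. That trader loses $d\ge b$.

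Thus $\mathbb E[\mathrm{GFT}]\le\gamma+(b-s)q(b,s)$. The optimum is $\gamma+b-s$ and trades all $k$ units.

Truthfulness between consecutive types, together with individual rationality, gives the special buyer expected utility at least $\sum_{s<b'<b}q(b',s)$. Likewise the special seller gets at least $\sum_{s<s'<b}q(b,s')$.

Put $q_t=\min\{q(b,s):b-s=t\}$ and $S_t=q_1+\dots+q_t$. At a profile attaining $q_t$, for $2\le t\le d$, we obtain $2S_{t-1}\le\gamma+tq_t$. Equivalently,
$$S_t-\gamma/2\ge(1+2/t)(S_{t-1}-\gamma/2).$$
Iterating gives $d\ge S_d\ge(q_1-\gamma/2)(d+1)(d+2)/6$, so $q_1\le7/d$. At a profile attaining $q_1$, the expected GFT is at most $8/d$, while $\mathrm{OPT}>1$. Let $d\to\infty$. ∎
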